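\documentclass[preprint,sort]{elsarticle}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{clm}{Claim}
\newtheorem*{restA}{Theorem~\ref{main}}
\newtheorem*{restB}{Theorem~\ref{finitethm}}
\newtheorem*{restC}{Theorem~\ref{hamcount}}
\newtheorem*{restD}{Theorem~\ref{hamall}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{con}[theo]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\begin{frontmatter}

\title{On optimal tree packings and Hamiltonian line graphs of locally finite graphs}
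\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every $2k$-edge connected locally finite graph with at most countably many ends has $k$ edge disjoint end faithful spanning trees. This improves Lehner's bound of $k-1$ and is best possible. It follows that Georgakopoulos' conjecture on Hamiltonian circles in line graphs of $4$-edge connected graphs holds whenever there are at most countably many ends. With no assumption on the ends such packings need not exist. We prove by a different method that the line graph of every $131$-edge connected locally finite graph nevertheless has a Hamiltonian circle.
\end{abstract}

\begin{keyword}
locally finite graph \sep end faithful spanning tree \sep tree packing \sep line graph \sep Hamiltonian circle
\MSC[2020] 05C63 \sep 05C05 \sep 05C45
\end{keyword}

\end{frontmatter}

\section{Introduction}

By a spanning tree packing we mean a family of pairwise edge disjoint spanning trees. In finite graphs such packings are governed by a classical result.

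\begin{theo}[Tutte \cite{Tutte}, Nash-Williams \cite{NW}]
\label{tnw}
A finite graph has $k$ edge disjoint spanning trees if and only if, for every $p$, every partition of its vertex set into $p$ parts has at least $k(p-1)$ cross edges. In particular this holds if the graph is $2k$-edge connected.
\end{theo}

For locally finite graphs no amount of edge connectivity guarantees even two edge disjoint spanning trees, as Aharoni and Thomassen \cite{AT} showed. One remedy is to pass to the topological spanning trees of Diestel and K\"uhn \cite{DK}, in which two vertices may be joined by an arc running through ends. For these Theorem~\ref{tnw} remains valid \cite{Diestel}. Another is to restrict the number of ends, of which the graphs in \cite{AT} have uncountably many. Lehner did so, and obtained trees that are moreover end faithful.

\begin{theo}[Lehner \cite{Lehner}]
\label{lehner}
A $2k$-edge connected locally finite graph with at most countably many ends has $k-1$ edge disjoint end faithful spanning trees.
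\end{theo}

He left open whether $k-1$ can be replaced by $k$. The missing tree matters because of the following conjecture, whose finite case is a consequence of Theorem~\ref{tnw} with $k=2$.

\begin{con}[Georgakopoulos, see \cite{Lehner}]
\label{conj}
If $G$ is locally finite and $4$-edge connected, then its line graph $L(G)$ has a Hamiltonian circle.
\end{con}

Brewster and Funk \cite{BF} proved the conclusion for $6$-edge connected graphs with finitely many ends, all of them thin. Lehner used Theorem~\ref{lehner} to extend this to $6$-edge connected graphs with countably many ends. As far as we know, neither of Lehner's results has been improved. Later work on highly edge connected infinite graphs has dealt with orientations \cite{Thomassen,AKP,AMM} and with topological Steiner trees \cite{AMJM}.

Our first result supplies the missing tree.

\begin{theo}
\label{main}
Let $G$ be a $2k$-edge connected locally finite graph with at most countably many ends. Then $G$ has $k$ edge disjoint end faithful spanning trees. They can be chosen to avoid any given set of at most $k$ edges.
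\end{theo}

By \cite{AT} the assumption on the ends cannot be dropped. Nor can $2k$ be lowered when $k\ge2$. Indeed, a finite $(2k-1)$-regular $(2k-1)$-edge connected graph on more than $2k$ vertices has too few edges for $k$ spanning trees, and we may glue it at one vertex to a highly edge connected one-ended graph.

The proof rests on a statement about finite graphs. Its counterpart in \cite{Lehner} finds a path avoiding a given vertex in the union of two trees, and this is where a tree is lost. We find the path in a single tree, under a hypothesis that is easy to meet near an end.

\begin{theo}
\label{finitethm}
Let $G$ be a finite $2k$-edge connected graph, let $u,v$ be distinct vertices such that $G-u$ has $k$ edge disjoint spanning trees, and let $a,b\in V(G)\setminus\{u,v\}$. Suppose that $G-\{u,v\}$ has $\deg(u)+1$ disjoint connected subgraphs, each of which meets every path in $G-u$ from $a$ or $b$ to $v$. Then $G-u$ has $k$ edge disjoint spanning trees, one of which contains an $a$-$b$-path avoiding $v$.
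\end{theo}

Theorem~\ref{main} settles Conjecture~\ref{conj} for graphs with countably many ends.

\begin{theo}
\label{hamcount}
If $G$ is locally finite, $4$-edge connected and has at most countably many ends, then $L(G)$ has a Hamiltonian circle.
\end{theo}

For graphs with uncountably many ends the route through spanning trees is closed. To our knowledge it was not known whether any fixed edge connectivity forces a Hamiltonian line graph. We show that it does.

\begin{theo}
\label{hamall}
If $G$ is locally finite and $131$-edge connected, then $L(G)$ has a Hamiltonian circle.
\end{theo}

We do not prove Conjecture~\ref{conj} in full. It remains open for graphs with uncountably many ends whose edge connectivity lies between $4$ and $130$.

\section{Definitions and Known Results}
\label{defs}

Graphs may have parallel edges, and paths are finite. For undefined terms see \cite{Diestel}. We write $d_G(Z)$, or $d(Z)$, for the number of edges of $G$ with exactly one endpoint in the vertex set $Z$. If $\cP$ is a partition of $V(G)$, then $G/\cP$ is obtained by identifying each part to a vertex and deleting loops. Its edges are regarded as edges of $G$. For a finite edge set $F$ we let $\odd(F)$ be the set of vertices of odd degree in $F$. A set is \emph{even} if it is finite and has even cardinality.

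Two vertices are \emph{$k$-edge connected} if they are equal or joined by $k$ edge disjoint paths. By Menger's theorem, which for finite $k$ holds in infinite graphs as well, this means that no set of fewer than $k$ edges separates them. It is therefore an equivalence relation.

Let $G$ be connected and locally finite. A set $Z$ with $d(Z)<\infty$ \emph{contains} an end $\omega$ if every $\omega$-ray has a tail in $Z$. Such a set contains an end if and only if it is infinite, and the ends it contains form a closed and open subset of the compact end space. Every spanning tree of $G$ has a ray in each end. The tree is \emph{end faithful} if any two of its rays in the same end share a tail. A \emph{Hamiltonian circle} is a homeomorphic image of $S^1$ in the Freudenthal compactification which contains every vertex.

In a digraph, $d^+(Z)$ and $d^-(Z)$ count the arcs leaving and entering $Z$. Both $d$ and $d^+$ are submodular.

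\begin{theo}[Edmonds \cite{Edmonds}]
\label{edmonds}
Let $R_1,\dots,R_k$ be non-empty vertex sets of a finite digraph such that $d^+(Z)\ge|\{i : Z\cap R_i=\emptyset\}|$ for every non-empty $Z$. Then there are disjoint arc sets $B_1,\dots,B_k$ such that $B_i$ has exactly one arc leaving each vertex outside $R_i$, has no other arcs, and contains a directed path from every vertex to $R_i$.
\end{theo}

The remaining results are needed only for Theorem~\ref{hamall}.

\begin{theo}[Mader \cite{Mader}, see also Okamura \cite{Okamura}]
\label{mader}
Any two vertices of a finite connected graph $G$ are joined by a path $Q$ such that vertices which are $(k+2)$-edge connected in $G$ are $k$-edge connected in $G-E(Q)$.
\end{theo}

Let $A$ be a vertex set and $\cH$ a family of edge disjoint paths with endpoints in $A$. We call $\cH$ an \emph{$A$-connector} if replacing each path by an edge between its endpoints gives a connected graph on $A$.

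\begin{theo}[DeVos, McDonald and Pivotto \cite{DMP}]
\label{dmp}
If the vertices of $A$ are pairwise $(6k+6)$-edge connected in a finite graph, then it contains $k$ edge disjoint $A$-connectors.
\end{theo}

We use this with $k=2$. Some paths of the second connector can be added to the first to adjust parities. Hence, if the vertices of $A$ are pairwise $18$-edge connected and $T\subseteq A$ is even, then there is an $A$-connector $\cH$ with $\odd(E(\cH))=T$.

A finite graph is \emph{collapsible} if for every even vertex set $T$ it has a connected spanning subgraph whose vertices of odd degree are exactly those in $T$.

\begin{theo}[Catlin \cite{Catlin}]
\label{catlin}
Cycles of length $2$ or $3$ and finite graphs with two edge disjoint spanning trees are collapsible. If a subgraph $H$ of a finite graph $G$ and the contraction $G/H$ are collapsible, then so is $G$.
\end{theo}

In particular the maximal collapsible subgraphs of a finite graph are disjoint, and contracting them leaves no cycle of length $2$ or $3$.

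\section{Tree Connected Subgraphs}
\label{cells}

Call a graph, finite or not, \emph{$k$-tree connected} if every partition of its vertex set into finitely many parts, $p$ say, has at least $k(p-1)$ cross edges. This property is preserved by identifying vertices and by adding edges, and it implies that every cut has at least $k$ edges.

\begin{lem}
\label{basic}
\begin{enumerate}[label=(\roman*)]
\item If $G$ is $2k$-edge connected and $F$ is a set of at most $k$ edges, then $G-F$ is $k$-tree connected.
\item If $H\subseteq G$ and $G/H$ are $k$-tree connected, then so is $G$. In particular the union of two $k$-tree connected graphs with a common vertex is $k$-tree connected.
\item A finite graph with $n\ge2$ vertices and at least $k(n-1)$ edges has a $k$-tree connected subgraph with at least two vertices.
\end{enumerate}
\end{lem}

\begin{proof}
(i) A partition into $p\ge2$ parts has at least $kp$ cross edges in $G$.

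(ii) Suppose $q$ of the $p$ parts meet $H$. Then $H$ supplies at least $k(q-1)$ cross edges. Merging these $q$ parts gives a partition of $G/H$, which supplies another $k(p-q)$.

(iii) Take a subgraph satisfying the hypothesis with as few vertices as possible, $n'$ say. In a partition into $p\ge2$ parts, at most $k(n'-p)$ of its edges lie inside the parts. So at least $k(p-1)$ are cross edges.
\end{proof}

\begin{defi}
Let $G$ be locally finite. A \emph{$k$-cell} is a $k$-tree connected subgraph $X$ of $G$ that contains all but finitely many of the edges of $G$ incident with $V(X)$. A \emph{decomposition} of a subgraph $D$ is a finite partition $\cP$ of $V(D)$ such that $D[Z]$ is a $k$-cell for every $Z\in\cP$. It \emph{isolates} a set $U$ if every vertex in $U\cap V(D)$ forms a part on its own.
\end{defi}

Single vertices are $k$-cells, and $D/\cP$ is always finite. The next lemma uses minimum cuts around ends, as do the contractions in \cite{Lehner} and the boundary-linked sets of Thomassen \cite{Thomassen}.

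\begin{lem}
\label{decomp}
Let $G$ be $2k$-edge connected and locally finite, and let $U\subseteq V(G)$ be finite. Then every $k$-cell has a decomposition isolating $U$.
\end{lem}

\begin{proof}
We first decompose $G$ itself. For each end $\omega$, choose a set $Z_\omega\subseteq V(G)\setminus U$ containing $\omega$ with $d(Z_\omega)$ finite and as small as possible. Consider a partition of $Z_\omega$ into $p\ge 2$ parts with a finite number $q$ of cross edges. One part contains $\omega$, so it is left by at least $d(Z_\omega)$ edges. Each other part is left by at least $2k$ edges. Hence $2q+d(Z_\omega)\ge d(Z_\omega)+2k(p-1)$, and $G[Z_\omega]$ is a $k$-cell.

By compactness, finitely many of the sets $Z_\omega$ contain all ends, and hence all but finitely many vertices. Merge those that overlap, using Lemma~\ref{basic}(ii), and add the remaining vertices as singletons.

For a $k$-cell $X$, first add to $U$ the endpoints of all edges outside $X$ that are incident with $V(X)$, and then decompose $G$. A non-singleton part $Z$ is connected and avoids $U$. So if it meets $X$, then $G[Z]\subseteq X$. The parts meeting $X$ form the required decomposition.
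\end{proof}

\section{Tree Packings in Finite Graphs}
\label{finite}

This section is devoted to the finite result stated in the introduction.

\begin{restB}
Let $G$ be a finite $2k$-edge connected graph, let $u,v$ be distinct vertices such that $G-u$ has $k$ edge disjoint spanning trees, and let $a,b\in V(G)\setminus\{u,v\}$. Suppose that $G-\{u,v\}$ has $\deg(u)+1$ disjoint connected subgraphs, each of which meets every path in $G-u$ from $a$ or $b$ to $v$. Then $G-u$ has $k$ edge disjoint spanning trees, one of which contains an $a$-$b$-path avoiding $v$.
\end{restB}

Put $V'=V(G)\setminus\{u,v\}$, and call the given subgraphs \emph{layers}. An orientation of $G-u$ is \emph{good} if no arc leaves $v$ and $d^+(Z)\ge k$ for every non-empty $Z\subseteq V'$. Directing $k$ edge disjoint spanning trees towards $v$, and likewise all other edges at $v$, shows that good orientations exist. In a good orientation every vertex can reach $v$. The theorem is immediate from the following two lemmas.

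\begin{lem}
\label{common}
In some good orientation there is a vertex $z\in V'$ that can be reached from both $a$ and $b$.
\end{lem}

\begin{proof}
Choose a good orientation for which the set $A$ of vertices in $V'$ reachable from $a$ is as large as possible. Let $B$ be the set of vertices in $V'\setminus A$ that can reach $A$, and let $C=V'\setminus B$. No arc enters $B$. Call a set $Z\subseteq V'$ \emph{tight} if $d^+(Z)=k$.

We claim that every $w\in B$ lies in a tight subset of $B$. Take a directed path from $w$ to a vertex $y\in A$ whose other vertices all lie in $B$. Reversing it would enlarge $A$, so the resulting orientation is not good. Hence there is a tight set $Z$ with $w\in Z$ and $y\notin Z$. The path leaves $Z$ by an arc with tail in $B$. If $Z\cap C$ were non-empty, at least $k$ arcs would leave it. None of them enters $B$, so they would all leave $Z$, giving $d^+(Z)\ge k+1$. Thus $Z\subseteq B$, as claimed.

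By submodularity the union of two intersecting tight sets is tight. So $B$ has a partition into tight sets. For each of them, $d_G(Z)\ge2k$ shows that $d^+(Z)-d^-(Z)$ is at most the number of edges between $Z$ and $u$. Summing over the partition gives
\[
d^+(B)=d^+(B)-d^-(B)\le\deg(u).
\]
Every edge between $A$ and $V'\setminus A$ is directed towards $A$, so its tail lies in $B$. Hence there are at most $\deg(u)$ such edges.

A directed path from $a$ to $v$ shows that every layer meets $A$. The layers are connected and disjoint, and there are more than $\deg(u)$ of them, so one of them is contained in $A$. A directed path from $b$ to $v$ meets this layer in a vertex $z$ as required.
\end{proof}

The second lemma can also be derived from a theorem of Kamiyama, Katoh and Takizawa \cite{KKT}. We give a direct argument modelled on Lov\'asz's proof \cite{Lovasz} of Theorem~\ref{edmonds}.

\begin{lem}
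\label{grow}
Let $D$ be a good orientation, let $z\in V'$, and let $U$ be the set of vertices that can reach $z$. Then $G-u$ has $k$ edge disjoint spanning trees, one of which induces a connected graph on $U$.
\end{lem}

\begin{proof}
No arc enters $U$, and $v\notin U$. Let $e$ be an arc leaving $U$ on a directed path from $z$ to $v$, and let $r$ be its tail. Every vertex of $U$ can reach $r$ within $U$.

Consider arc sets $F\ni e$ such that $F-e$ is a tree directed towards $r$ on some vertex set $R\subseteq U$, and
\begin{equation}
\label{inv}
d^+_{D-F}(Z)\ge k-1\qquad\text{for all non-empty }Z\subseteq V'.
\end{equation}
The set $\{e\}$ is one of them. Choose $F$ maximal and suppose that $R\ne U$. Call $Z$ \emph{critical} if equality holds in \eqref{inv}. Every critical set meets $R$.

If no critical set meets $U\setminus R$, then any arc from $U\setminus R$ to $R$ can be added to $F$. Otherwise let $Z$ be a minimal critical set meeting $U\setminus R$. As $d^+_{D-F}(Z\setminus R)\ge k$, there is an arc $f$ from $Z\setminus R$ to $Z\cap R$, and its tail lies in $U$. If $f$ left a critical set $Z'$, then $Z\cap Z'$ would be critical by submodularity, contrary to the minimality of $Z$. So $f$ can be added to $F$. These contradictions show that $R=U$.

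Now apply Theorem~\ref{edmonds} to $D-F$ with $R_1=U\cup\{v\}$ and $R_2=\dots=R_k=\{v\}$. Its hypothesis holds by \eqref{inv} and because no arc of $F$ leaves a set disjoint from $U$. Since no arc enters $U$, every vertex outside $U$ reaches $v$ in $B_1$. Hence $F\cup B_1,B_2,\dots,B_k$ are the required trees.
\end{proof}

\section{Tree Packings in Locally Finite Graphs}
\label{infinite}

We now turn to the main result on packings.

\begin{restA}
Let $G$ be a $2k$-edge connected locally finite graph with at most countably many ends. Then $G$ has $k$ edge disjoint end faithful spanning trees. They can be chosen to avoid any given set of at most $k$ edges.
\end{restA}

As in \cite{Lehner}, the trees are limits of spanning trees of finer and finer contractions. At each step we divert one path in one tree away from one end.

Let $F$ be the given edge set. A \emph{partial packing} consists of a decomposition $\cP$ of $G-F$ into $k$-cells that isolates the endpoints of $F$, together with edge disjoint spanning trees $T_1,\dots,T_k$ of $(G-F)/\cP$. Partial packings exist by Lemma~\ref{basic}(i), Lemma~\ref{decomp} and Theorem~\ref{tnw}.

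We may replace a part $X$ by a decomposition $\cP'$ of $G[X]$ and extend $T_1,\dots,T_k$ by edge disjoint spanning trees of $G[X]/\cP'$. The result of finitely many such steps is a \emph{refinement}. Any finite vertex set can be isolated in a refinement. A path in a refined tree visits only subsets of the parts visited by the corresponding path in the old tree.

\begin{lem}
\label{task}
Let $\omega$ be an end, let $a,b$ be vertices and let $1\le i\le k$. Every partial packing has a refinement which isolates $a$ and $b$, and in which the $a$-$b$-path of $T_i$ avoids the part containing $\omega$.
\end{lem}

\begin{proof}
First isolate $a$ and $b$. Let $X$ be the part containing $\omega$, and put $m=d(X)$. We may assume that the $a$-$b$-path of $T_i$ passes through $X$. Let $a',b'\in X$ be the endpoints of its two edges at $X$.

Put $U_0=\{a',b'\}$. For $j=0,\dots,m$, let $C_j$ be the component of $G[X]-U_j$ containing $\omega$. Choose a finite connected subgraph $L_j$ of $C_j$ that contains all neighbours of $U_j$ in $C_j$, and put $U_{j+1}=U_j\cup V(L_j)$. The graphs $L_j$ are disjoint, and every path in $G[X]$ from $U_0$ to $C_j$ meets $L_j$.

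Let $\cP'$ be a decomposition of $G[X]$ isolating $U_{m+1}$, and let $v$ be its part containing $\omega$. This part is connected and avoids $U_{m+1}$, so it lies in every $C_j$. All parts are connected, so every path from $a'$ or $b'$ to $v$ in $G[X]/\cP'$ meets every $L_j$.

Identify each part of $\cP'$ to a vertex, and identify $V(G)\setminus X$ to a vertex $u$ of degree $m$. Theorem~\ref{finitethm} applies to the resulting graph. It gives $k$ edge disjoint spanning trees of $G[X]/\cP'$, one of which contains an $a'$-$b'$-path avoiding $v$. Use that one to extend $T_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For finite $G$ the claim follows from Lemma~\ref{basic}(i) and Theorem~\ref{tnw}, so let $G$ be infinite. There are countably many quadruples $(\omega,a,b,i)$. Applying Lemma~\ref{task} to each in turn gives successive refinements $(\cP_n,T_1^n,\dots,T_k^n)$. The conclusion of the lemma, once achieved, persists, and every vertex is eventually isolated.

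Let $T_i$ be the spanning subgraph of $G$ with edge set $\bigcup_nE(T_i^n)$. These graphs are edge disjoint and avoid $F$. Moreover $T_i/\cP_n=T_i^n$ for all $n$, so $T_i$ has no cycle.

Suppose that $T_i$ has no $a$-$b$-path. Then for every $n$ the corresponding path in $T_i^n$ visits a part with more than one vertex. By K\"onig's lemma we can choose such parts $X_1\supseteq X_2\supseteq\cdots$. Their intersection is empty, so they are all infinite. By compactness they contain a common end $\omega$. This contradicts the step made for $(\omega,a,b,i)$. Hence $T_i$ is a spanning tree.

If $T_i$ is not end faithful, it contains a double ray with both tails in the same end. Choose $n$ such that $\cP_n$ isolates a vertex of this double ray. Both tails eventually lie in one part of $\cP_n$, so the double ray yields a cycle in $T_i^n$, which is impossible.
\end{proof}

\section{An Application: Line Graphs and Countably Many Ends}
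\label{hamilton}

The passage from trees to Hamiltonian circles is already available. The closure of an end faithful spanning tree is a topological spanning tree \cite{DK}, so the following is contained in \cite[Section~6]{Lehner}. It builds on results of Georgakopoulos \cite{Geo} and of Brewster and Funk \cite{BF}.

\begin{theo}[Lehner \cite{Lehner}]
\label{twotrees}
If a locally finite graph $G$ has two edge disjoint end faithful spanning trees and at least three edges, then $L(G)$ has a Hamiltonian circle.
\end{theo}

\begin{restC}
If $G$ is locally finite, $4$-edge connected and has at most countably many ends, then $L(G)$ has a Hamiltonian circle.
\end{restC}

\begin{proof}
Combine Theorem~\ref{main} for $k=2$ with Theorem~\ref{twotrees}.
\end{proof}

\section{Line Graphs and Arbitrarily Many Ends}
\label{general}

In this section we drop the assumption on the ends.

\begin{restD}
If $G$ is locally finite and $131$-edge connected, then $L(G)$ has a Hamiltonian circle.
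\end{restD}

Throughout, $G$ is as in the theorem and \emph{cell} means $20$-cell. By Theorem~\ref{hamcount} we may assume that $G$ is infinite.

We need a closed tour through all vertices of $G$ that uses no edge and no end twice. For Eulerian graphs Georgakopoulos \cite{Geo} achieves this by closing off surplus visits to an end with finite paths. In the graphs of \cite{AT} the deletion of a finite path may disconnect the graph, so we use a more flexible substitute. It is allowed to take whole cells with it.

\begin{defi}
Let $T$ be a finite set of vertices of a subgraph $D\subseteq G$. We call $D$ \emph{$T$-admissible} if it has a decomposition $\cP$ with $d_D(Z)\equiv|Z\cap T|\pmod 2$ for all $Z\in\cP$. An \emph{$x$-$y$-thread} is a connected $(\{x\}\sd\{y\})$-admissible subgraph containing $x$ and $y$.
\end{defi}

We shall use the following observations.
\begin{enumerate}[label=(A\arabic*)]
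\item An edge is a thread between its endpoints. A cell is $T$-admissible for each even set $T$ of its vertices.
\item Each component of a $T$-admissible graph contains an even subset of $T$ and is admissible for this subset.
\item If $D_1$ and $D_2$ are edge disjoint and $D_i$ is $T_i$-admissible, then $D_1\cup D_2$ is $(T_1\sd T_2)$-admissible. To see this, merge overlapping parts of the two decompositions by Lemma~\ref{basic}(ii). In particular edge disjoint threads can be concatenated.
\item Let $\cP$ be a decomposition of a cell $X$, let $C$ be a collapsible subgraph of $X/\cP$, and let $T$ be an even subset of the union of its parts. Then the cells $X[Z]$ with $Z\in V(C)$, together with suitable edges of $C$, form a connected $T$-admissible graph, as witnessed by these parts.
\item An admissible graph $D$ contains all but finitely many of the edges of $G$ incident with $V(D)$.
\end{enumerate}

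The proof has three steps.
\begin{enumerate}
\item A cell can be covered by up to nine edge disjoint threads with prescribed endpoints.
\item One thread can be removed from a cell so that the rest is connected and meets arbitrarily many parity constraints.
\item Every thread can be cut into threads that avoid a given finite set, together with single edges. Iterating this gives the circle.
\end{enumerate}

\begin{lem}
\label{nine}
Let $X$ be a cell, let $1\le c\le9$, and let $s_1,t_1,\dots,s_c,t_c$ be vertices of $X$, not necessarily distinct. Then $X$ contains edge disjoint $s_i$-$t_i$-threads, $1\le i\le c$, which together cover $V(X)$.
\end{lem}

\begin{proof}
Every cut of $X$ has at least $20$ edges. By Menger's theorem a fixed vertex can be joined to $s_1,t_1,\dots,s_c,t_c$ by $2c$ edge disjoint paths. So $X$ has edge disjoint $s_i$-$t_i$-paths. Let $\cP$ be a decomposition of $X$ isolating their vertices, and put $K=X/\cP$.

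A \emph{configuration} consists of the following data.
\begin{itemize}[label=--]
\item Disjoint collapsible subgraphs of $K$ covering $V(K)$, called \emph{clumps}. Each clump is either \emph{free} or \emph{owned} by one index $i$.
\item Edge disjoint paths $P_1,\dots,P_c$, where $P_i$ is an $s_i$-$t_i$-path in $\Gamma_i$ that visits every clump owned by $i$. To obtain $\Gamma_i$, take the vertex set $V(X)$ and the edges of $K$ that lie in no clump, and identify the vertices within each clump owned by $i$.
\end{itemize}
Thus $P_i$ may pass through a clump that $i$ does not own, but only at individual vertices of $X$. The paths found above form a configuration in which the clumps are the vertices of $K$, all free.

Choose a configuration that minimises first the total length of the paths, then the number of clumps, and then the number of free clumps. Whenever we reroute a path below, the clumps that it owned and no longer visits become free.

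No free clump contains a vertex of some $P_i$. Otherwise we could give it to $i$, shortening $P_i$ if it meets the clump more than once. So no edge incident with a free clump lies on one of the paths.

By Theorem~\ref{catlin} a free clump sends at most one edge to any other clump, since otherwise the two could be merged. It also sends at most two edges to the clumps owned by any one index $i$. Indeed, suppose it has edges to three of them. If the outer two have distance at least $3$ on $P_i$, we shorten $P_i$ by going through the free clump. If not, two of them are adjacent on $P_i$ and form a triangle with the free clump. Merging the triangle into one clump again shortens $P_i$.

Suppose that there are $f\ge1$ free clumps. Fewer than $2f$ edges join distinct free clumps, since otherwise Lemma~\ref{basic}(iii) and Theorem~\ref{catlin} would allow us to merge some of them. At most $2cf\le18f$ edges join free clumps to owned ones. The clump containing $s_1$ is not free. So the free clumps and the union of the owned clumps form a partition of $K$ into $f+1$ parts with fewer than $20f$ cross edges. This is impossible, as $K$ is $20$-tree connected.

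Hence every clump is owned. By (A4) we can replace each clump owned by $i$ with a thread that covers it and joins the vertices at which $P_i$ enters and leaves it. This turns the paths into the required threads.
\end{proof}

The next lemma is the core of the proof. The important point is that the sizes of $T$ and $N$ are not bounded.

\begin{lem}
\label{one}
Let $Y$ be a cell, let $x,y\in V(Y)$, let $T\subseteq V(Y)$ be even and let $N\subseteq V(Y)$ be finite. Then $Y$ has edge disjoint subgraphs $R$ and $B$ covering $V(Y)$ such that $R$ is an $x$-$y$-thread, and $B$ is connected, is $T$-admissible and contains $N$.
\end{lem}

\begin{proof}
Enlarge $N$ so that it contains $x$, $y$, $T$ and all vertices of $Y$ incident with edges of $G$ outside $Y$. Then
\begin{equation}
\label{deg}
d_Y(Z)\ge131\qquad\text{for every non-empty }Z\subseteq V(Y)\setminus N.
\end{equation}

Let $\cP$ be a decomposition of $Y$, put $K=Y/\cP$, and let $\cA\subseteq\cP$ and $S\subseteq E(K)$. Define a graph $\Gamma$ by taking the vertex set $V(Y)$ and the edge set $E(K)\setminus S$, and identifying the vertices within each part outside $\cA$. The parts in $\cA$ are not contracted. We call $(\cP,\cA,S)$ a \emph{state} if
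\begin{enumerate}[label=(S\arabic*)]
\item $\cA$ is an equivalence class of $18$-edge connected vertices in the graph $(\cP,S)$, and it includes all parts meeting $N$, and
\item $\Gamma$ contains an $x$-$y$-path.
\end{enumerate}

States exist. Take a finite connected subgraph $Y_0\subseteq Y$ in which the vertices of $N$ are pairwise $20$-edge connected, and let $Q$ be an $x$-$y$-path in $Y_0$ given by Theorem~\ref{mader}. Let $\cP$ isolate $V(Y_0)$, put $S=E(Y_0)\setminus E(Q)$, and let $\cA$ be the class containing $N$. Then $Q$ is a path in $\Gamma$.

Choose a state with $|\cP|$ minimum, and subject to this with $|S|$ minimum.

\begin{clm}
\label{c1}
Every part outside $\cA$ is incident with at most $17$ edges of $S$.
\end{clm}

Let $z$ be such a part, and let $d$ refer to the graph $(\cP,S)$. Among the sets $Z\subseteq\cP\setminus\cA$ containing $z$, choose one with $d(Z)$ minimum, and subject to this with $|Z|$ minimum. By (S1) we have $d(Z)\le17$. Suppose that an edge of $S$ joins $z$ to some $z'\in Z$. This edge cannot be deleted from $S$. So there is a set $W$ with $z\in W$, $z'\notin W$ and $d(W)=18$ which separates two members of $\cA$. The set $W\cup Z$ separates them too, whence
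\[
d(W\cap Z)\le d(W)+d(Z)-d(W\cup Z)\le d(Z).
\]
This contradicts the choice of $Z$. Thus all edges of $S$ at $z$ leave $Z$, and Claim~\ref{c1} follows.

\begin{clm}
\label{c2}
If $\cD\subseteq\cP\setminus\cA$ has at least two members and $K[\cD]$ is $20$-tree connected, then every $x$-$y$-path in $\Gamma$ meets $\cD$.
\end{clm}

Suppose that some $x$-$y$-path avoids $\cD$. Merge $\cD$ into one part, which induces a cell by Lemma~\ref{basic}(ii), and remove the edges inside it from $S$. The members of $\cA$ stay pairwise $18$-edge connected. Enlarge $\cA$ to their new equivalence class. By Claim~\ref{c1} this adds none of the contracted vertices on the path, so (S2) still holds. We have found a state with fewer parts, a contradiction. This proves Claim~\ref{c2}.

\medskip

Let $P$ be a shortest $x$-$y$-path in $\Gamma$. Let $X_1,\dots,X_n$ be the parts outside $\cA$ that it visits, in this order, and call them \emph{kernels}. The thread $R$ will follow $P$. We next choose the paths that $B$ will follow.

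Delete from $K$ the edges of $P$ and all edges outside $S$ that are incident with a kernel. Call the resulting graph $K_1$. It contains $S$, and by Claim~\ref{c1} each kernel has degree at most $17$ in it. Obtain $K_2$ from $K_1$ by contracting the maximal collapsible subgraphs of $K_1-\{X_1,\dots,X_n\}$. Then $K_2-\{X_1,\dots,X_n\}$ has no cycle of length $2$ or $3$.

Let $\cA_2$ be the class of $18$-edge connected vertices of $K_2$ that includes the image of $\cA$. It contains no kernel. Let $T_2\subseteq\cA_2$ consist of the vertices that contain an odd number of elements of $T$. By Theorem~\ref{dmp} and the comment after it, $K_2$ has an $\cA_2$-connector $\cH$ with $\odd(E(\cH))=T_2$. Choose $\cH$ with as few edges as possible. At most $8$ of its paths pass through any given kernel.

A vertex of $K_2$ other than a kernel is \emph{blue} if it lies in $\cA_2$ or on a path of $\cH$, and \emph{white} otherwise. The parts in $\cP$ that make up such a vertex inherit its colour. All parts in $\cA$ are blue.

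\begin{clm}
\label{c3}
Every white part sends at most $17$ edges of $K$ to blue parts.
\end{clm}

These edges are not on $P$ and are not incident with kernels, so they belong to $K_2$. It suffices to bound the number of edges from a white vertex $z$ of $K_2$ to blue vertices. As $z\notin\cA_2$, there is a set $Z\ni z$ disjoint from $\cA_2$ with $d_{K_2}(Z)\le17$. Suppose that $p$ paths of $\cH$ meet $Z$. They use at least $2p$ of the edges leaving $Z$, and none of these is incident with $z$. So at most $17-2p$ edges at $z$ leave $Z$.

Every blue vertex in $Z$ lies on one of these $p$ paths. If $z$ had three edges to blue vertices of one path, then their endpoints would be distinct and pairwise non-adjacent, because there are no short cycles. We could then shorten that path by going through $z$. Hence $z$ sends at most $2p$ edges to blue vertices in $Z$, which proves Claim~\ref{c3}.

\medskip

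It remains to cover the white parts. Put $K'=K-S$. Choose disjoint sets $\cG_1,\dots,\cG_n$ such that $\cG_i$ consists of $X_i$ and some white parts, and $K'[\cG_i]$ is $20$-tree connected. Choose them with maximal union.

\begin{clm}
\label{c4}
Every white part lies in some $\cG_i$.
\end{clm}

Suppose not. Let $\cU$ be the vertex set of a component of the subgraph of $K'$ induced by the remaining white parts. Write $e(\cdot)$ and $e(\cdot,\cdot)$ for the numbers of edges of $K'$ inside a set and between two sets. For every non-empty $\cU'\subseteq\cU$ and every $i$ we have
\begin{equation}
\label{sparse}
e(\cU')<20|\cU'|\qquad\text{and}\qquad e(\cU')+e(\cU',\cG_i)<20|\cU'|.
\end{equation}
Otherwise Lemma~\ref{basic}(iii), applied with $\cG_i$ contracted in the second case, gives a $20$-tree connected subgraph with at least two vertices. If it contains the contracted vertex, we can enlarge $\cG_i$. If not, it consists of white parts and is avoided by $P$, contrary to Claim~\ref{c2}.

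Let $a$ and $b$ be the least and the greatest index $i$ with $e(\cU,\cG_i)>0$. If there is no such index, the terms involving the sets $\cG_i$ below are simply absent. We can walk in $\Gamma$ along $P$ from $x$ to $X_a$, then through $\cG_a$, $\cU$ and $\cG_b$ to $X_b$, and then along $P$ to $y$. This walk avoids $\cG_i$ for $a<i<b$. By Claim~\ref{c2} we therefore have $\cG_i=\{X_i\}$ for these $i$.

Since $P$ is a shortest path, a part in $\cU$ is adjacent in $\Gamma$ to at most three of these kernels. By \eqref{sparse} it sends at most $19$ edges of $K'$ to each. Together with \eqref{sparse} and Claim~\ref{c3} this gives
\begin{align*}
\sum_{z\in\cU}\deg_{K'}(z)&\le 2e(\cU)+e(\cU,\cG_a\cup\cG_b)+57|\cU|+17|\cU|\\
&<(40+57+17)|\cU|=114|\cU|.
\end{align*}
But \eqref{deg} and Claim~\ref{c1} show that every white part has degree at least $131-17=114$ in $K'$. This contradiction proves Claim~\ref{c4}.

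\medskip

Let $Y_i$ be the subgraph of $Y$ induced by the union of $\cG_i$. It is a cell, and it contains no edge of $P$ or of $\cH$. The path $P$ and at most $8$ paths of $\cH$ pass through $X_i$, each entering and leaving it at certain vertices. By Lemma~\ref{nine} we can join these pairs of vertices by edge disjoint threads in $Y_i$ that cover $V(Y_i)$.

Let $R$ be the union of the edges of $P$, its uncontracted vertices, and the threads chosen for it. This is an $x$-$y$-thread.

Now regard $E(\cH)$ as a set of edges of $Y$. Each blue vertex of $K_2$ contains an even subset of $\odd(E(\cH))\sd T$. Use (A4) to cover it by a connected graph that is admissible for this subset. Let $B$ be the union of these graphs, the edges of $\cH$ and the threads chosen for $\cH$. By (A3) it is $T$-admissible. It is connected because $\cH$ is a connector, and it contains $N$. It is edge disjoint from $R$, since no edge of $P$ lies in $K_1$. Finally, $R$ and $B$ cover $V(Y)$ by Claim~\ref{c4}.
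\end{proof}

We can now remove the bound on the number of threads, provided that we let their endpoints be paired up differently. In the next lemma $M$ is a set of auxiliary edges, which may be loops.

\begin{lem}
\label{tour}
Let $D\subseteq G$ and let $M$ be a set of $m\ge1$ new edges with endpoints in $V(D)$. Suppose that $D$ is $\odd(M)$-admissible and that $D+M$ is connected. Then $M$ can be written as $y_1x_2,\,y_2x_3,\dots,y_mx_1$ so that $D$ contains edge disjoint $x_i$-$y_i$-threads, $1\le i\le m$, which cover $V(D)$.
\end{lem}

\begin{proof}
We use induction on $m$. If $m=1$, then $D$ is connected by (A2), so it is the required thread.

Let $m\ge2$, and let $\cP$ be a decomposition witnessing admissibility. The finite graph $(D/\cP)+M$ is connected and has even degrees, so it has an Euler tour. Let $e=x'x$ and $f=yy'$ be two edges of $M$, traversed in these directions, such that the section $W$ of the tour from $e$ to $f$ contains no edge of $M$. Let $P$ be a path in $W$ from the part containing $x$ to the part containing $y$. Obtain $M'$ from $M$ by replacing $e$ and $f$ with a new edge $x'y'$, and put $E'=E(D/\cP)\setminus E(P)$.

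For $X\in\cP$ the set $T_X=X\cap(\odd(E')\sd\odd(M'))$ is even. If $X$ is not on $P$, put $B_X=D[X]$. If $X$ is on $P$, apply Lemma~\ref{one} to $D[X]$ and $T_X$, letting $N$ consist of the vertices of $X$ incident with edges of $D/\cP$ or of $M$. We obtain a thread $R_X$ between the vertices at which the walk $e,P,f$ enters and leaves $X$, and a connected $T_X$-admissible graph $B_X\supseteq N$.

The edges of $P$ and the threads $R_X$ form an $x$-$y$-thread $R$. The edges in $E'$ and the graphs $B_X$ form an $\odd(M')$-admissible graph $D_1$, which is edge disjoint from $R$.

The tour outside $W$ shows that all edges of $M'$ lie in one component of $D_1+M'$. Write this component as $D'+M'$. Any other component is $\emptyset$-admissible by (A2). It contains $B_X$ for some $X$ on $W$. As $W$ is connected, it also contains $B_X$ for some $X$ on $P$, and so it meets $R$. Add all these other components to $R$, which remains an $x$-$y$-thread by (A3).

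Now apply the induction hypothesis to $D'$ and $M'$, and replace $x'y'$ by $e,R,f$.
\end{proof}

A \emph{chain} from $x$ to $y$ is a sequence $D_1,\dots,D_r$ of edge disjoint threads, where $D_i$ is an $x_{i-1}$-$x_i$-thread, $x_0=x$ and $x_r=y$. The vertices $x_0,\dots,x_r$ are its \emph{junctions}.

\begin{lem}
\label{chain}
Let $D$ be an $x$-$y$-thread with at least one edge, and let $U\subseteq V(G)$ be finite. Then $D$ contains a chain from $x$ to $y$ covering $V(D)$ in which every member has an edge, every member is a single edge or avoids $U$, and every vertex in $U\cap V(D)$ is a junction.
\end{lem}

\begin{proof}
Let $\cP$ witness that $D$ is admissible. Decompose each cell $D[X]$, $X\in\cP$, so as to isolate $U$. The quotients are $20$-tree connected and hence collapsible. By (A4) we may therefore delete some of their edges so that $D$ remains an $x$-$y$-thread, witnessed by the finer decomposition. So assume that $\cP$ isolates $U$.

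Apply Lemma~\ref{tour} to the disjoint union of the cells $D[X]$, letting $M$ consist of the edges of $D/\cP$ and a new edge $yx$. Omitting the new edge leaves a chain from $x$ to $y$, in which single edges alternate with threads lying inside parts of $\cP$. A vertex of $U\cap V(D)$ is a part on its own, so it occurs as a thread without edges and is a junction. Discard the threads without edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hamall}]
Let $U_1\subseteq U_2\subseteq\cdots$ be finite sets with union $V(G)$. The graph $G$ is a cell, and so an $x$-$x$-thread for any vertex $x$. Starting from this thread, at stage $n$ apply Lemma~\ref{chain} with $U_n$ to every member that is not yet a single edge. This gives a closed chain covering $V(G)$ in which every vertex of $U_n$ is a junction, and every member is a single edge or avoids $U_n$.

We assign closed arcs of $S^1$ to the members. The initial thread gets $S^1$, cut open at one point. When a thread is replaced by a chain of $r$ threads, its arc is divided into $r$ arcs of equal length. Each division point corresponds to a junction $v$. Once $v\in U_n$, the two arcs meeting at this point belong to single edges incident with $v$. Call an edge of $G$ \emph{used} if it is a member at some stage.

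Call $t\in S^1$ a \emph{limit point} if it lies in the arc of no used edge. Then $t$ is interior to the arc of a member $D_n(t)$ at every stage $n$. The threads $D_n(t)$ are nested and connected, and $D_n(t)$ avoids $U_n$. So they lie in nested components of the graphs $G-U_n$, and these determine an end $\omega(t)$. By (A5), $D_n(t)$ contains every such component that lies far enough out. In particular it contains a tail of every $\omega(t)$-ray.

The endpoints of $D_n(t)$ lie in some later $U_{n'}$, so its arc is eventually divided. Thus the arcs around $t$ shrink to $t$. For distinct limit points $t$ and $t'$, the threads $D_n(t)$ and $D_n(t')$ are therefore edge disjoint for large $n$, and so $\omega(t)\ne\omega(t')$.

Assign each unused edge of $G$ to one of its endpoints, and for each vertex select one division point corresponding to it. We define a map $\tau$ from $S^1$ to the Freudenthal compactification of $L(G)$.
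\begin{itemize}[label=--]
\item The midpoint of the arc of a used edge $e$ is mapped to the vertex $e$ of $L(G)$.
\item Suppose the arcs of used edges $e$ and $f$ meet at a division point corresponding to $v$. The interval between their midpoints is mapped homeomorphically onto an $e$-$f$-path in $L(G)$. If this is the point selected for $v$, the inner vertices of the path are the edges assigned to $v$. Otherwise the path is the edge $ef$.
\item A limit point $t$ is mapped to the image of $\omega(t)$ under the natural bijection between the ends of $G$ and those of $L(G)$.
\end{itemize}

The map $\tau$ is injective, and its image contains every vertex of $L(G)$. It is continuous at all points other than limit points by construction. Let $t$ be a limit point. The arc of $D_n(t)$ is mapped into the closure of the subgraph of $L(G)$ induced by the edges incident with $V(D_n(t))$. This subgraph is connected and avoids the finite set $E(G[U_n])$, and these sets exhaust $V(L(G))$. So $\tau$ is continuous at $t$ as well. Its image is a Hamiltonian circle of $L(G)$.
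\end{proof}

\begin{rem}
The constant $131$ comes from the constant $18$ in Theorem~\ref{dmp}. Suppose that, for some even $\kappa\ge4$, two edge disjoint $A$-connectors exist whenever the vertices of $A$ are pairwise $\kappa$-edge connected. Then the same proof, with $(\kappa+2)$-cells and $\kappa/2$ threads in Lemma~\ref{nine}, works for $(7\kappa+5)$-edge connected graphs. A conjecture of West and Wu \cite{WW} would give $\kappa=6$ and hence the bound $47$. Reaching the value $4$ in Conjecture~\ref{conj} will require a further idea.
\end{rem}

\end{document}
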